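\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Inverse backscattering in a slab]{Global uniqueness in the inverse
backscattering problem for a Schr\"odinger operator in an infinite slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the scattering of guided modes by a compactly supported potential
in a slab $0<x_n<L$ in $\R^n$, with $n\ge 3$ odd. For each incident mode, only
the amplitude of the wave which returns in the same mode and in the opposite
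direction is recorded. We prove that these formally determined data determine
every real smooth potential supported in the layer $L/6<x_n<L/2$. There is no
assumption of smallness, sign, symmetry or genericity. The proof continues the
data around the thresholds of the slab. Together with a Runge type theorem,
this allows us to replace the Green function of the slab by that of the whole
space, and to perturb it by operators of rank one. The problem is thereby
reduced to scattering of two opposite plane waves. We also show that if the
backscattered waves in the other modes are recorded, then every bounded
potential with compact support in the open slab is determined.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper is concerned with the recovery of a potential in an infinite slab
from its echoes, that is, from the waves which it sends back towards their
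source.

Throughout the paper $n\ge 3$ is odd, the case of main interest being $n=3$.
We write $x=(x',x_n)\in\R^{n-1}\times\R$ and
\[
\Sigma=\{x\in\R^n:\ 0<x_n<L\},\quad L>0.
\]
The guided modes of the Dirichlet Laplacian in $\Sigma$ at the frequency $k$
are
\begin{equation}\label{eq_modes}
\psi_{l,\omega}(x)=e^{i\mu_l\omega\cdot x'}\sin\frac{l\pi x_n}{L},\qquad
\mu_l=\sqrt{k^2-l^2\pi^2/L^2},
\end{equation}
where $1\le l<kL/\pi$ and $\omega\in S^{n-2}$. Given
$q\in L^\infty(\Sigma)$ with bounded support, let $u_{l,\omega}$ solve
\begin{equation}\label{eq_direct}
\begin{aligned}
(-\Delta+q-k^2)u_{l,\omega}&=0\quad\text{in }\Sigma,\\
u_{l,\omega}&=0\quad\text{on }\partial\Sigma,
\end{aligned}
\end{equation}
with $u_{l,\omega}-\psi_{l,\omega}$ outgoing. This solution is constructed in
Appendix A for all $k$ different from the thresholds $m\pi/L$, $m\in\N$, apart
from a set of isolated exceptional values. In the direction $-\omega$, the far
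field of the $m$-th mode of $u_{l,\omega}-\psi_{l,\omega}$ is a known non-zero
multiple of
\begin{equation}\label{eq_amplitude}
B^q_{lm}(k,\omega)=\int_\Sigma q\,u_{l,\omega}\,\psi_{m,\omega}\,dx,
\qquad 1\le l,m<kL/\pi .
\end{equation}
We call $B^q_{ll}(k,\omega)$ the \emph{backscattering amplitude}. It depends
on the $n$ variables $(l,k,\omega)$, one of which is discrete, so that the
problem of recovering $q$ from it is formally determined. Equalities between
amplitudes are always understood to hold at those $k$ where both sides are
defined.

Our main result is the following.

\begin{thm}\label{thm_main}
Let $n\ge3$ be odd and $0<h\le L/6$. Let $q_1,q_2\in C_0^\infty(\Sigma,\R)$ be
supported in the layer
\begin{equation}\label{eq_layer}
\{x\in\R^n:\ h<x_n<3h\}.
\end{equation}
Suppose that for every sufficiently large $l$ there are a non-empty open
interval $W_l\subset(l\pi/L,\infty)$ and a non-empty open set
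$O_l\subset S^{n-2}$ such that
\begin{equation}\label{eq_data}
B^{q_1}_{ll}(k,\omega)=B^{q_2}_{ll}(k,\omega),\qquad k\in W_l,\quad
\omega\in O_l .
\end{equation}
Then $q_1=q_2$.
\end{thm}

The potentials may be arbitrarily large, may change sign, and may have any
horizontal extent. The condition \eqref{eq_layer} concerns only their position
relative to the two walls. It can be arranged for any compactly supported
potential, by placing it between walls whose distance is more than three times
its height. Some condition on the position is necessary, since $q(x',x_n)$ and
$q(x',L-x_n)$ always have the same backscattering amplitude.

Theorem \ref{thm_main} comes from a relation between backscattering in the
slab and fixed angle scattering in the whole space, which requires no
smoothness. Extend $q$ by zero to $\R^n$ and remove the walls. For $k>0$ and
$\theta,\eta\in S^{n-1}$, let
\[
\mathcal A_q(k,\theta,\eta)=\int_{\R^n}e^{-ik\theta\cdot x}q(x)u(x;k,\eta)\,dx
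\]
be the usual scattering amplitude. Here $u$ solves $(-\Delta+q-k^2)u=0$ in
$\R^n$ and $u-e^{ik\eta\cdot x}$ is outgoing. We write $e_n=(0,\dots,0,1)$.

\begin{thm}\label{thm_reduction}
Let $n\ge 3$ be odd and $0<h\le L/6$. Let $q_1,q_2\in L^\infty(\Sigma,\R)$
have compact supports in the layer \eqref{eq_layer}, and suppose that
\eqref{eq_data} holds for every sufficiently large $l$. Then
\[
\mathcal A_{q_1}(k,\theta,\pm e_n)=\mathcal A_{q_2}(k,\theta,\pm e_n),
\qquad k>0,\quad\theta\in S^{n-1}.
\]
\end{thm}

The restriction to a layer can be dropped if one also records the waves which
return in the other modes. The data then depend on one more discrete variable,
and the proof is much simpler.

\begin{thm}\label{thm_matrix}
Let $n\ge3$ be odd, and let $q_1,q_2\in L^\infty(\Sigma,\C)$ have compact
supports in $\Sigma$. Suppose that for all $1\le l<m$ the amplitudes
$B^{q_1}_{lm}$ and $B^{q_2}_{lm}$ agree on a non-empty open subset of
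$(m\pi/L,\infty)\times S^{n-2}$. Then $q_1=q_2$.
\end{thm}

Let us describe the proof of Theorems \ref{thm_main} and \ref{thm_reduction}.
The backscattering amplitude has the form $\la T(G)\psi,\psi\ra$, where
$T(G)=(I+qG)^{-1}q$ and $G$ is the Green operator of the empty slab. Since
$n-1$ is even, $G$ has a logarithmic branch point at every threshold, and a
turn around the $m$-th one adds to $G$ a multiple of an explicit operator
$J_m$. An estimate for Fredholm determinants shows that the data determine
$\la T(G+J)\psi,\psi\ra$ for every $J$ in the closed linear span of the $J_m$.
The main observation is that this span is very large on the layer
\eqref{eq_layer}. It contains the difference between the free resolvent and
$G$. It also contains the rank one operators $v\otimes v$, where $v$ is any
combination of the vertical plane waves $e^{\pm ikx_n}$. The derivative of the
data in the direction $v\otimes v$ is $-\la Tv,\psi\ra^2$. Up to a sign, we
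thus obtain the field scattered by $v$, although $v$ is never sent in.

For the Schr\"odinger operator in a slab, uniqueness from partial boundary
measurements at a fixed frequency is due to Li and Uhlmann \cite{LU}, and in
the presence of a magnetic potential to Krupchyk, Lassas and Uhlmann
\cite{KLU}. The latter paper, with its treatment of the direct problem above
the thresholds, is our starting point. Both works combine the reflection
argument of Isakov \cite{Is} with Runge approximation as in \cite{AU}. We use
these two tools as well, but we apply them to Green functions instead of
solutions. For smooth coefficients on compact manifolds and bounded domains,
uniqueness from an arbitrarily small boundary patch has recently been obtained
in the preprints \cite{OAI1,OAI2}, see also \cite{FK}. Inverse scattering in
waveguides with many frequencies is studied in \cite{ERY,CGZ}. In all these
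results the sources and the receivers vary independently of each other. In
radar and sonar one often has a single device which both emits and listens,
and this leads to backscattering data.

In $\R^n$, $n\ge2$, it is a classical question whether the function
$\mathcal A_q(k,-\eta,\eta)$ determines a smooth compactly supported potential.
It is still described as largely open in \cite{ELLPT}. Generic and local
uniqueness results were proved by Eskin and Ralston \cite{ER}, Stefanov
\cite{St2}, and Melrose and Uhlmann \cite{MU}. Singularities of the potential
were recovered by Greenleaf and Uhlmann \cite{GU}. Uniqueness is known for
ordered potentials \cite{St1}, and for potentials whose difference is angularly
controlled \cite{RU}. Theorem \ref{thm_main} needs no hypothesis of these
kinds. It concerns the slab, however, and it does not settle the problem in
the whole space. Its other limitations are discussed in Section 5.

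The last step in the proof of Theorem \ref{thm_main} is the theorem of Rakesh
and Salo \cite{RS1,RS2} on two opposite plane waves, which we quote. The
behavior of the resolvent on the logarithmic cover in even dimensions is
classical, see for instance \cite{CH}. Continuation in the frequency was used
in \cite{ERY} to pass from propagating to evanescent modes.

The paper is organized as follows. Section 2 shows how the Green operator in
the data can be changed. Theorems \ref{thm_main} and \ref{thm_reduction} are
proved in Section 3, and Theorem \ref{thm_matrix} in Section 4. Section 5
contains remarks on the assumptions. The direct problem and the continuation
of the resolvent are treated in Appendix A.

\section{Changing the Green operator}

After a dilation we may assume that $L=\pi$, and we do so from now on. Let
$D_R$ be the open ball of radius $R$ about the origin in $\R^{n-1}$, and let
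\[
K=\overline{D_R}\times[a,b],\qquad 0\le a<b\le\pi,
\]
contain the supports of $q_1$ and $q_2$. All operators below act on $L^2(K)$,
unless stated otherwise. We use the bilinear notation
\[
\la f,g\ra=\int_K fg\,dx,\qquad (v\otimes v)f=\la f,v\ra v .
\]

If $G$ is a compact operator and $I+q_jG$ is invertible, we set
\[
T_j(G)=(I+q_jG)^{-1}q_j=q_j(I+Gq_j)^{-1},\qquad j=1,2.
\]
When $G$ is symmetric for $\la\cdot,\cdot\ra$, so is $T_j(G)$. For compact $J$
we have $I+q_j(G+J)=(I+q_jG)(I+T_j(G)J)$. Hence $T_j(G+J)$ exists precisely
when $I+T_j(G)J$ is invertible, and then
\begin{equation}\label{eq_shift}
T_j(G+J)=(I+T_j(G)J)^{-1}T_j(G).
\end{equation}

Let $G(\lambda)$, $\lambda\in\C\setminus[1,\infty)$, be the resolvent
$(-\Delta-\lambda)^{-1}$ of the Dirichlet Laplacian in $\Sigma$, restricted to
$K$. Let
\[
M(x';\sigma)=\frac1{|S^{n-2}|}\int_{S^{n-2}}e^{i\sqrt\sigma\,\omega\cdot x'}
\,d\omega,\qquad\sigma\in\C .
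\]
This function is entire in $\sigma$. It is the only smooth radial solution of
$(\Delta_{x'}+\sigma)M=0$ with $M(0;\sigma)=1$. We denote by $J_m(\lambda)$
the operator with the kernel
\begin{equation}\label{eq_Jm}
J_m(x,y;\lambda)=M(x'-y';\lambda-m^2)\sin mx_n\,\sin my_n,\qquad m\ge1 .
\end{equation}
An operator whose kernel is smooth near $K\times K$ is of trace class, and
$C^\infty$ convergence of the kernels near $K\times K$ implies convergence in
the trace norm $\|\cdot\|_1$. We define
\[
\mathcal J(\lambda)=\text{the closure in the trace norm of the linear span of }
\{J_m(\lambda):m\ge1\}.
\]

We shall use the following facts, which are proved in Appendix A. Let
$\widetilde Z$ be the universal cover of
$Z=\C\setminus\{m^2:m=1,2,\dots\}$. The functions $G$ and
$\mu_m=\sqrt{\lambda-m^2}$ extend holomorphically to $\widetilde Z$.
Continuation along a loop based at $\lambda$, with winding numbers $\nu_m$
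about the points $m^2$, acts by
\begin{equation}\label{eq_monodromy}
G\mapsto G+\sum_m\nu_m\alpha_m(\lambda)J_m(\lambda),\qquad
\mu_m\mapsto(-1)^{\nu_m}\mu_m,
\end{equation}
where $\alpha_m(\lambda)\ne0$ on $Z$. The operators $I+q_jG$, $j=1,2$, are
invertible outside a closed discrete set $\mathcal D\subset\widetilde Z$.
Finally,
\begin{equation}\label{eq_B_T}
B^{q_j}_{lm}(k,\omega)=
\la T_j(G(k^2+i0))\psi_{l,\omega},\psi_{m,\omega}\ra .
\end{equation}

We also need Carlson's theorem \cite[Chapter 9]{Boas}. It states that a
function $F$ which is holomorphic and of exponential type in $\Re t\ge0$,
satisfies $|F(is)|\le Ce^{c|s|}$, $s\in\R$, for some $c<\pi$, and vanishes at
$0,1,2,\dots$, is identically zero.

The Fredholm determinant $\det(I+A)$ is continuous in the trace norm,
multiplicative, and bounded in modulus by $e^{\|A\|_1}$. It vanishes precisely
when $I+A$ is not invertible, see \cite[Chapter 3]{Simon}.

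\begin{prop}\label{prop_det}
Let $A$ and $B$ be of trace class. Then for every $\varepsilon>0$ the entire
function $c\mapsto\det(I+A+cB)$ is $\mathcal O(e^{\varepsilon|c|})$.
\end{prop}

\begin{proof}
Write $B=B_0+B_1$, where $B_0$ has finite rank $r$ and
$\|B_1\|_1\le\varepsilon/2$. For fixed $c$, the function
$w\mapsto\det(I+A+cB_1+wB_0)$ is a polynomial of degree at most $r$. For
$|w|\le1$ it is bounded by $\exp(\|A\|_1+\|B_0\|_1+\varepsilon|c|/2)$. Its
modulus at $w=c$ is therefore at most $\max(1,|c|)^r$ times this bound.
\end{proof}

Let $\mathcal N\subset\C$ be the projection of $\mathcal D$. It is a countable
set, which does not depend on $l$.

\begin{prop}\label{prop_change}
Suppose that \eqref{eq_data} holds for some $l$. Let
$\lambda\in\C\setminus([1,\infty)\cup\mathcal N)$, and let
\[
\psi(x)=e^{i\mu\omega\cdot x'}\sin lx_n,\qquad\mu^2=\lambda-l^2,\quad
\omega\in S^{n-2}.
\]
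Then
\begin{equation}\label{eq_change}
\la T_1(G(\lambda)+J)\psi,\psi\ra=\la T_2(G(\lambda)+J)\psi,\psi\ra
\end{equation}
for every $J\in\mathcal J(\lambda)$ for which both sides are defined.
\end{prop}

\begin{proof}
The functions $\la T_j(G)\psi_{l,\omega},\psi_{l,\omega}\ra$, $j=1,2$, are
holomorphic on the connected Riemann surface $\widetilde Z\setminus\mathcal D$.
They are real analytic in $\omega$ on the connected sphere $S^{n-2}$. By
\eqref{eq_data} and \eqref{eq_B_T}, they agree on all of
$(\widetilde Z\setminus\mathcal D)\times S^{n-2}$. A change of the sign of
$\mu_l$ can be compensated by replacing $\omega$ by $-\omega$. Every finitely
supported sequence of integers is the sequence of winding numbers of a loop in
$Z$, and no point over $\lambda$ lies in $\mathcal D$. Hence
\eqref{eq_monodromy} shows that both sides of \eqref{eq_change} are defined,
and are equal, whenever
\begin{equation}\label{eq_lattice}
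J=\sum_{m=1}^Nc_m\alpha_m(\lambda)J_m(\lambda)
\end{equation}
with $N\in\N$ and $c_1,\dots,c_N\in\Z$.

For $J$ of trace class, put $d_j(J)=\det(I+T_j(G(\lambda))J)$ and
\[
F(J)=d_1(J+\psi\otimes\psi)\,d_2(J)-d_2(J+\psi\otimes\psi)\,d_1(J).
\]
The operator $T_j(G(\lambda)+J)$ exists if and only if $d_j(J)\ne0$. In that
case \eqref{eq_shift} gives
\[
d_j(J+\psi\otimes\psi)
=d_j(J)\bigl(1+\la T_j(G(\lambda)+J)\psi,\psi\ra\bigr).
\]
Thus, when both sides of \eqref{eq_change} are defined, their equality is
equivalent to $F(J)=0$.

Let now $c_1,\dots,c_N$ in \eqref{eq_lattice} be complex. Then $F(J)$ is an
entire function on $\C^N$ which vanishes on $\Z^N$. By Proposition
\ref{prop_det}, it is $\mathcal O(e^{\varepsilon|c_m|})$ for every
$\varepsilon>0$ when all variables except $c_m$ are fixed. Applying Carlson's
theorem in one variable after another, we see that it vanishes on $\C^N$. Since
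$F$ is continuous in the trace norm, $F=0$ on $\mathcal J(\lambda)$.
\end{proof}

So far the position of $K$ has played no role. In the rest of this section and
in Section 3 the potentials have compact supports in the layer
\eqref{eq_layer}. We may then choose $K$ with $h<a<b<3h$, so that
\begin{equation}\label{eq_ab}
a>0,\qquad b-a<2a,\qquad 2b<\pi .
\end{equation}
Fix $\delta>0$ so small that $b-a+2\delta<2a-2\delta$ and $2b+2\delta<\pi$,
and set
\begin{align*}
U_0&=D_{2R+2\delta}\times(a-b-2\delta,\,b-a+2\delta),\\
U_+&=D_{2R+2\delta}\times(2a-2\delta,\,2b+2\delta).
\end{align*}
For $x,y$ near $K$ we have $x-y\in U_0$ and $(x'-y',x_n+y_n)\in U_+$. The next
result is of Runge type. It shows that the direct part and the reflected part
of a kernel in $\mathcal J(\lambda)$ can be prescribed independently.

\begin{prop}\label{prop_Runge}
Let $\lambda\in\C$. Let $w_0(x',z)$ and $w_+(x',z)$ be smooth solutions of
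$(\Delta+\lambda)w=0$ in $U_0$ and $U_+$, respectively. Assume that both are
radial in $x'$, and that $w_0$ is even in $z$. Then the operator with the kernel
\begin{equation}\label{eq_kernel}
w_0(x'-y',x_n-y_n)-w_+(x'-y',x_n+y_n)
\end{equation}
belongs to $\mathcal J(\lambda)$.
\end{prop}

\begin{proof}
We work on the flat cylinder $X=\R^{n-1}\times(\R/2\pi\Z)$. Let $U_-$ be the
image of $U_+$ under $z\mapsto-z$. By the choice of $\delta$, the sets $U_0$,
$U_+$, $U_-$ are pairwise disjoint in $X$. Define $w$ on their union $U$ by
\[
w=w_0\text{ in }U_0,\qquad w=w_+\text{ in }U_+,\qquad
w(x',z)=w_+(x',-z)\text{ in }U_- .
\]
Then $(\Delta+\lambda)w=0$ in $U$. Moreover, $w$ is invariant under the
compact group $\mathcal G$ generated by the orthogonal transformations in $x'$
and by $z\mapsto-z$.

We apply the approximation theorem of Lax and Malgrange \cite{Lax,Mal}. Let
$P$ be an elliptic operator with analytic coefficients on a connected
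non-compact analytic manifold $X$, and let $U\subset X$ be an open set whose
complement has no compact component. The theorem states that every solution of
$Pw=0$ in $U$ is a limit in $C^\infty(U)$ of solutions on $X$. In our case,
every point of $X\setminus U$ lies on a horizontal half-line contained in
$X\setminus U$, so the hypothesis holds. We obtain solutions $w^{(s)}$ of
$(\Delta+\lambda)w^{(s)}=0$ on $X$ which converge to $w$ in $C^\infty(U)$.
After averaging over $\mathcal G$, we may assume that they are invariant.

Each $w^{(s)}$ is then the sum of a cosine series in $z$, which converges in
$C^\infty(X)$. Its $m$-th coefficient is a smooth radial solution of
$(\Delta_{x'}+\lambda-m^2)f=0$, so that
\[
w^{(s)}(x',z)=\sum_{m\ge0}c^{(s)}_mM(x';\lambda-m^2)\cos mz .
\]
Since $\cos m(x_n-y_n)-\cos m(x_n+y_n)=2\sin mx_n\sin my_n$, we get
\[
w^{(s)}(x'-y',x_n-y_n)-w^{(s)}(x'-y',x_n+y_n)
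=2\sum_{m\ge1}c_m^{(s)}J_m(x,y;\lambda).
\]
This is the kernel of an element of $\mathcal J(\lambda)$. As $s\to\infty$, it
converges to \eqref{eq_kernel} in $C^\infty$ near $K\times K$.
\end{proof}

Let $E(k)$, $\Im k>0$, be the resolvent $(-\Delta-k^2)^{-1}$ in $\R^n$,
restricted to $K$, and let $E(x-y;k)$ be its kernel. We introduce the
two-dimensional space of vertical plane waves
\[
V_k=\{\beta_+e^{ikx_n}+\beta_-e^{-ikx_n}:\ \beta_\pm\in\C\}.
\]

\begin{cor}\label{cor_operators}
Let $\Im k>0$. Then $E(k)-G(k^2)\in\mathcal J(k^2)$, and
$v\otimes v\in\mathcal J(k^2)$ for every $v\in V_k$.
\end{cor}

\begin{proof}
By the method of images, the kernel of $G(k^2)$ is
\[
g(x'-y',x_n-y_n)-g(x'-y',x_n+y_n),\qquad
g(x',z)=\sum_{r\in\Z}E(x',z+2\pi r;k).
\]
The series converges because $E(\cdot\,;k)$ and its derivatives decay
exponentially. The function $w_0=E-g$ is a smooth solution for $|z|<2\pi$, and
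it is even in $z$. The function $w_+=-g$ is a smooth solution for $0<z<2\pi$.
Both are radial in $x'$, and with this choice \eqref{eq_kernel} is the kernel
of $E(k)-G(k^2)$.

For $v=\beta_+e^{ikx_n}+\beta_-e^{-ikx_n}$ we have
\[
v(x)v(y)=2\beta_+\beta_-\cos k(x_n-y_n)
+\beta_+^2e^{ik(x_n+y_n)}+\beta_-^2e^{-ik(x_n+y_n)},
\]
which is again of the form \eqref{eq_kernel}.
\end{proof}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_reduction}}

Let $q_1$, $q_2$ be as in Theorem \ref{thm_reduction}, with \eqref{eq_data}
valid for $l\ge l_0$, and let $K$ satisfy \eqref{eq_ab}. In this section we
write
\[
T_j=T_j(E(k)).
\]
We recall some standard facts about scattering in $\R^n$, see
\cite[Chapter 3]{DZ}. The family $E(k)$ extends holomorphically across the
positive axis, where it is the outgoing resolvent. The operator $I+q_jE(k)$ is
invertible outside a discrete subset of the upper half-plane. Since $q_j$ is
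real, it is also invertible for every $k>0$. For such $k$,
\begin{equation}\label{eq_A_T}
\mathcal A_{q_j}(k,\theta,\eta)
=\la T_je^{ik\eta\cdot x},e^{-ik\theta\cdot x}\ra .
\end{equation}

Let $\Lambda$ be the set of all $k$ with $\Im k>0$ such that
$k^2\notin\mathcal N$ and $T_1$, $T_2$ exist. Its complement in the upper
half-plane is countable. Let $k\in\Lambda$ and $v\in V_k$, and let $\psi$ be as
in Proposition \ref{prop_change}, with $\lambda=k^2$ and $l\ge l_0$. By
Proposition \ref{prop_change} and Corollary \ref{cor_operators},
\[
\la T_1(E(k)+s\,v\otimes v)\psi,\psi\ra
=\la T_2(E(k)+s\,v\otimes v)\psi,\psi\ra
\]
for all small $s\in\C$. By \eqref{eq_shift} and the symmetry of $T_j$,
\[
\frac{d}{ds}\Big|_{s=0}\la T_j(E(k)+s\,v\otimes v)\psi,\psi\ra
=-\la T_j\psi,v\ra\la T_jv,\psi\ra=-\la T_jv,\psi\ra^2 .
\]
We have thus obtained the basic identity
\begin{equation}\label{eq_squares}
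\la T_1v,\psi\ra^2=\la T_2v,\psi\ra^2 .
\end{equation}

We next remove the restriction that the vertical frequency of $\psi$ be an
integer. For $f\in L^2(K)$ consider the entire function
\[
\mathcal Sf(\zeta)=\int_Kf(x)\,e^{i\zeta'\cdot x'}\sin(\zeta_nx_n)\,dx,
\qquad\zeta\in\C^n .
\]

\begin{prop}\label{prop_sampling}
For all $k>0$, $v\in V_k$ and $\theta\in S^{n-1}$,
\begin{equation}\label{eq_sampling}
\bigl(\mathcal ST_1v(k\theta)\bigr)^2=\bigl(\mathcal ST_2v(k\theta)\bigr)^2 .
\end{equation}
\end{prop}

\begin{proof}
Let first $k\in\Lambda$ and $v\in V_k$, and put
$H=(\mathcal ST_1v)^2-(\mathcal ST_2v)^2$. Choose an integer
$t_0\ge\max(l_0,2|k|)$. In the half-plane $\Re t\ge t_0$ define
\[
\mu(t)=it\,(1-k^2/t^2)^{1/2},
\]
using the principal branch. This function is holomorphic and does not vanish.
It satisfies $\mu(t)^2=k^2-t^2$ and $|\mu(t)-it|\le|k|$. For $x\in K$ and
$\omega\in S^{n-2}$ we therefore have
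\[
|e^{i\mu(t)\omega\cdot x'}|\le e^{R(\Re t+|k|)},\qquad
|\sin tx_n|\le e^{b|\Im t|},
\]
and hence
\[
|H(\mu(t)\omega,t)|\le Ce^{2R\Re t+2b|\Im t|},\qquad\Re t\ge t_0 .
\]
By \eqref{eq_squares}, $H(\mu(t)\omega,t)=0$ at all integers $t\ge t_0$. Since
$2b<\pi$, Carlson's theorem shows that $H(\mu(t)\omega,t)=0$ in the whole
half-plane.

By analytic continuation from the real sphere, the same holds for all
$\omega\in\C^{n-1}$ with $\omega\cdot\omega=1$. For these $\omega$ and for
$\Re t>t_0$, the points $(\mu(t)\omega,t)$ fill a non-empty open subset of the
quadric $\{\zeta\in\C^n:\zeta\cdot\zeta=k^2\}$. The quadric is a connected
complex manifold, so $H$ vanishes on all of it. In particular,
\eqref{eq_sampling} holds for $k\in\Lambda$.

For fixed $\theta$ and fixed coefficients $\beta_\pm$ of $v$, both sides of
\eqref{eq_sampling} are continuous in $k$ near the positive axis. Every $k>0$
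is a limit of points of $\Lambda$, and the proposition follows.
\end{proof}

From now on $k>0$ is fixed. The transform $\mathcal S$ sees only the part of a
function which is odd in $x_n$. Since $K$ stays away from the hyperplane
$x_n=0$, no information about the far field is lost.

\begin{prop}\label{prop_odd}
Let $f\in L^2(K)$ satisfy $\mathcal Sf(k\theta)=0$ for all $\theta\in S^{n-1}$.
Then $\la f,e^{-ik\theta\cdot x}\ra=0$ for all $\theta\in S^{n-1}$.
\end{prop}

\begin{proof}
Extend $f$ by zero, put $f^*(x)=f(x',-x_n)$, and let $K^*$ be the mirror image
of $K$ in the hyperplane $x_n=0$. Then
\[
\int_{\R^n}(f-f^*)e^{ik\theta\cdot x}\,dx=2i\,\mathcal Sf(k\theta)=0 .
\]
So the outgoing solution $w\in H^2_{\rm loc}(\R^n)$ of
$(-\Delta-k^2)w=f-f^*$ has zero far field. By Rellich's lemma it vanishes
outside a large ball. By analyticity it vanishes in the connected open set
$\R^n\setminus(K\cup K^*)$, and in particular for $|x_n|<a$. Hence the function
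equal to $w$ for $x_n>0$ and to zero for $x_n\le0$ is a compactly supported
$H^2$ solution of the same equation with right hand side $f$. The claim follows
by integration by parts.
\end{proof}

Define linear maps $F_j:V_k\to C(S^{n-1})$ by
\[
(F_jv)(\theta)=\la T_jv,e^{-ik\theta\cdot x}\ra,\qquad j=1,2 .
\]
By \eqref{eq_A_T}, Theorem \ref{thm_reduction} amounts to the equality
$F_1=F_2$.

Let $v\in V_k$. The functions $\theta\mapsto\mathcal S(T_1v\pm T_2v)(k\theta)$
are real analytic on the connected sphere $S^{n-1}$, and their product is zero
by Proposition \ref{prop_sampling}. So one of them vanishes identically.
Proposition \ref{prop_odd} then gives $F_1v=F_2v$ or $F_1v=-F_2v$. Thus $V_k$
is the union of the kernels of $F_1-F_2$ and $F_1+F_2$. A vector space is not
the union of two proper subspaces, and therefore
\[
F_1=F_2\qquad\text{or}\qquad F_1=-F_2 .
\]

The sign is fixed by the optical theorem. Let $v=e^{\pm ikx_n}$ and $f=T_jv$.
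Then $f=q_ju$, where $u=v-E(k)f$. Since $q_j$ is real,
$\la f,\overline u\ra=\int q_j|u|^2dx$ is real. Consequently,
\begin{equation}\label{eq_optical}
\Im(F_jv)(\pm e_n)=\Im\la f,\overline v\ra=-\Im\la E(k)f,\overline f\ra
=-c\int_{S^{n-1}}|F_jv|^2\,d\theta,
\end{equation}
where $c>0$ depends only on $n$ and $k$. Suppose that $F_1=-F_2$. Adding
\eqref{eq_optical} for $j=1$ and $j=2$, we get $F_1v=F_2v=0$ for both choices
of $v$. These two functions span $V_k$, so that $F_1=F_2=0$. Hence $F_1=F_2$ in
all cases. This proves Theorem \ref{thm_reduction}.

To obtain Theorem \ref{thm_main} we use the following result of Rakesh and
Salo, see \cite[Theorem 1.1]{RS2} and \cite{RS1}.

\begin{thm}[Rakesh and Salo]
Let $n\ge2$ and $\eta\in S^{n-1}$, and let $q_1,q_2\in C_0^\infty(\R^n,\R)$. If
$\mathcal A_{q_1}(k,\theta,\pm\eta)=\mathcal A_{q_2}(k,\theta,\pm\eta)$ for
both signs, all $k>0$ and all $\theta\in S^{n-1}$, then $q_1=q_2$.
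\end{thm}

By Theorem \ref{thm_reduction}, its hypothesis holds with $\eta=e_n$. This
completes the proof of Theorem \ref{thm_main}.

\section{Proof of Theorem \ref{thm_matrix}}

Here we take $K=\overline{D_R}\times[0,\pi]$. The idea is that a single turn
around one threshold converts backward scattering into forward scattering.

Let $l<m$. As at the beginning of the proof of Proposition \ref{prop_change},
the functions $\la T_j(G)\psi_{l,\omega},\psi_{m,\omega}\ra$, $j=1,2$, agree on
$(\widetilde Z\setminus\mathcal D)\times S^{n-2}$. Let $k=N+1/2>m$, $N\in\N$.
Start at the point $k^2+i0$ and follow a loop with winding number $1$ about
$m^2$ and $0$ about the other thresholds. This leaves $\psi_{l,\omega}$
unchanged and turns $\psi_{m,\omega}$ into $\psi_{m,-\omega}$.

The operator $G$ is diagonal with respect to the sine expansion in $x_n$, see
\eqref{eq_G_series}. At the end of the loop it has become an operator $G'$
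whose $r$-th block is the restriction to $D_R$ of
\[
(-\Delta_{x'}-(k^2-r^2+i0))^{-1}\ \text{ if } r\ne m,\qquad
(-\Delta_{x'}-(k^2-m^2-i0))^{-1}\ \text{ if } r=m .
\]
For real $\sigma$ with $|\sigma|\ge1$, the restriction of
$(-\Delta_{x'}-(\sigma\pm i0))^{-1}$ to $D_R$ has norm at most
$C|\sigma|^{-1/2}$. This is clear for $\sigma<0$, and for $\sigma>0$ it is
Agmon's estimate \cite[Appendix A]{Ag}. Since $|k^2-r^2|\ge k/2$ for all
$r\in\N$, we get $\|G'\|\le Ck^{-1/2}$, with $C$ independent of $m$. For large
$k$ the operators $I+q_jG'$ are therefore invertible, and
$T_j(G')=q_j+\mathcal O(k^{-1/2})$ in norm. With $f=q_1-q_2$ we conclude that
\begin{equation}\label{eq_Born}
\int_\Sigma f(x)\,e^{i(\mu_l-\mu_m)\omega\cdot x'}\sin lx_n\,\sin mx_n\,dx
=\mathcal O(k^{-1/2}),
\end{equation}
uniformly for $1\le l<m<k$ and $\omega\in S^{n-2}$.

Fix an integer $p\ge1$ and $0<s<1$. Take $l=\lfloor sk\rfloor$ and $m=l+p$, and
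let $N\to\infty$. Then
\[
\mu_l-\mu_m=\frac{p(2l+p)}{\mu_l+\mu_m}\to\frac{ps}{\sqrt{1-s^2}} .
\]
Moreover, $2\sin lx_n\sin mx_n=\cos px_n-\cos(2l+p)x_n$. By the
Riemann--Lebesgue lemma, the contribution of the second cosine to
\eqref{eq_Born} tends to zero. As $s$ and $\omega$ are arbitrary,
\[
\int_\Sigma f(x)\,e^{i\xi'\cdot x'}\cos px_n\,dx=0,\qquad
\xi'\in\R^{n-1}\setminus\{0\},\quad p\ge1 .
\]
Hence $f$ does not depend on $x_n$. Since $f$ vanishes near $\partial\Sigma$,
we get $f=0$. The proof of Theorem \ref{thm_matrix} is complete.

\section{Remarks on the assumptions}

\subsection{The layer}
The inequality $b-a<2a$ separates the direct and the reflected parts of the
kernel in Proposition \ref{prop_Runge}. The inequality $2b<\pi$ separates $U_+$
from $U_-$, and it is also the condition needed for Carlson's theorem in
Proposition \ref{prop_sampling}. We do not know whether these bounds are
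optimal. If $q$ does not depend on $x_n$, then $B^q_{ll}(k,\omega)$ is a
constant multiple of the backscattering amplitude of $q$ in $\R^{n-1}$ at the
frequency $\mu_l$. A version of Theorem \ref{thm_main} for potentials filling
the whole height of the slab would therefore contain the classical problem in
$\R^{n-1}$.

\subsection{Even dimensions and magnetic potentials}
When $n$ is even, the thresholds are branch points of square root type. The
lattice in \eqref{eq_lattice} is then replaced by a finite set, and the proof
of Proposition \ref{prop_change} does not apply. With a magnetic potential, as
in \cite{KLU}, the operators $T_j$ are not symmetric. The square in
\eqref{eq_squares} then becomes a product of two different functions. Neither
case is covered here.

\subsection{Stability}
The proofs rely on analytic continuation and on Runge approximation. They give
uniqueness only, and we make no claim about stability.

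\appendix

\section{The direct problem and the continuation of the resolvent}

We keep the normalization $L=\pi$ and the notation of Section 2, with
$0\le a<b\le\pi$ arbitrary. For $\lambda\in\C\setminus[1,\infty)$, the sine
expansion in $x_n$ shows that the Dirichlet resolvent has the kernel
\begin{equation}\label{eq_G_series}
G(x,y;\lambda)=\frac2\pi\sum_{m\ge1}\Phi(x'-y';\lambda-m^2)
\sin mx_n\,\sin my_n .
\end{equation}
Here $\Phi(\cdot\,;\sigma)$ is the decaying fundamental solution of
$-\Delta_{x'}-\sigma$ in $\R^{n-1}$,
\[
\Phi(x';\sigma)=\frac i4\Bigl(\frac{\sqrt\sigma}{2\pi|x'|}\Bigr)^{\kappa}
H^{(1)}_\kappa(\sqrt\sigma\,|x'|),\qquad\kappa=\frac{n-3}2,\quad
0<\arg\sigma<2\pi .
\]
Since $n$ is odd, $\kappa$ is a non-negative integer. The series for the Hankel
function of integer order gives
\begin{equation}\label{eq_log}
\Phi(x';\sigma)=\Phi_0(x';\sigma)+c_n\,\sigma^\kappa(\log\sigma)\,M(x';\sigma),
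\qquad c_n\ne0 .
\end{equation}
The function $\Phi_0$ is entire in $\sigma$. For bounded $x'$ and $\sigma$ it
is $\mathcal O(|x'|^{3-n}(1+|\log|x'||))$, which is locally integrable in
$\R^{n-1}$. Convolution with $\Phi_0$ is therefore an entire family of compact
operators on $L^2(D_R)$.

We identify $\C\setminus[1,\infty)$ with one of its lifts to $\widetilde Z$.
For $k>1$, $k\notin\N$, we denote by $k^2+i0$ the point of $\widetilde Z$ over
$k^2$ which is reached from the upper half-plane in this lift.

\begin{prop}\label{prop_cont}
The family $G(\lambda)$ extends to a holomorphic family of compact operators on
$L^2(K)$, defined on $\widetilde Z$. It satisfies \eqref{eq_monodromy} with
$\alpha_m(\lambda)=4ic_n(\lambda-m^2)^\kappa$. For every $q\in L^\infty(K,\C)$,
the operator $I+qG$ is invertible outside a closed discrete subset of
$\widetilde Z$.
\end{prop}

\begin{proof}
A path in $Z$ is contained in a disc $|\lambda|<N^2$ for some $N\in\N$. The
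part of \eqref{eq_G_series} with $m>N$ is the resolvent of the Dirichlet
Laplacian on an invariant subspace, on which the spectrum is
$[(N+1)^2,\infty)$. It is holomorphic in the disc, with values in the bounded
operators from $L^2(\Sigma)$ to $H^1_0(\Sigma)$. Its restriction to $K$ is thus
compact. The remaining $N$ terms continue along the path by \eqref{eq_log}.
Along a loop, $\log(\lambda-m^2)$ increases by $2\pi i\nu_m$, and this gives
\eqref{eq_monodromy}.

For $\lambda<0$ we have $\|G(\lambda)\|\le1/|\lambda|$, so that $I+qG$ is
invertible at some point. The last assertion now follows from the analytic
Fredholm theorem on the connected surface $\widetilde Z$.
\end{proof}

In particular, $I+qG(k^2+i0)$ is invertible for all
$k\in(1,\infty)\setminus\N$, apart from isolated values. For such $k$ and
$l<k$, put
\[
f=(I+qG(k^2+i0))^{-1}q\psi_{l,\omega},\qquad
u_{l,\omega}=\psi_{l,\omega}-G(k^2+i0)f,
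\]
where the last term is defined on all of $\Sigma$ by \eqref{eq_G_series}. Then
$f=qu_{l,\omega}$. Hence $u_{l,\omega}$ solves \eqref{eq_direct}, and
\eqref{eq_B_T} holds.

The $m$-th sine coefficient of $u_{l,\omega}-\psi_{l,\omega}$ is
\[
-\frac2\pi\int_K\Phi(x'-y';k^2-m^2+i0)\,\sin my_n\,f(y)\,dy .
\]
For $m>k$ it decays exponentially, and for $m<k$ it satisfies the Sommerfeld
radiation condition in $\R^{n-1}$. This is what we mean by an outgoing
solution, in agreement with the admissible solutions of
\cite[Appendix A]{KLU}. For $m<k$, $x'=-r\omega$ and $r\to\infty$, the
asymptotics of the Hankel function show that this coefficient equals
\[
C_n\,\mu_m^{(n-4)/2}\,\frac{e^{i\mu_mr}}{r^{(n-2)/2}}
\bigl(B^q_{lm}(k,\omega)+\mathcal O(r^{-1})\bigr),\qquad C_n\ne0 .
\]
This justifies the interpretation of \eqref{eq_amplitude} given in the
introduction.

\end{document}
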